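\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\1}{\mathbf 1}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kent}{\kappa_{\mathrm{ent}}}
\newcommand{\kbe}{\kappa_{\mathrm{BE}}}

\title[Entropic curvature of proximity graphs]{Convergence of the entropic and Bakry--\'Emery curvatures of proximity graphs to the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

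\begin{document}
\begin{abstract}
We prove that the entropic Ricci curvature of Erbar, Maas and Mielke is consistent with Riemannian geometry. For proximity graphs on sufficiently fine nets of a closed weighted manifold, it converges to the best lower bound for the weighted Ricci tensor, with an explicit rate. The curvature may have either sign, and the net needs no symmetry. We also show that the Bakry--\'Emery curvature at a vertex converges to the least eigenvalue of the Ricci tensor at that point. Both results apply to unweighted random geometric graphs.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that Ricci curvature bounds survive graph discretization. A lower Ricci bound on a manifold is equivalent to convexity of the entropy along optimal transport, and also to a Bochner inequality. Each description has been turned into a definition of curvature for finite Markov chains. It is natural to ask whether these discrete curvatures recover the Ricci curvature when the chain approximates a manifold. We answer this affirmatively for the proximity graphs of Burago, Ivanov and Kurylev~\cite{BIK}. We compare sums over the graph with integrals, as Audet-Beaumont~\cite{AB} does for the Steklov problem.

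Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let $V\in C^\infty(M)$. Put $\Ric_V:=\Ric+\nabla^2V$. We write $K(x)$ for the least eigenvalue of $\Ric_V$ at $x$, and $K:=\min_MK(x)$.

\subsection{Discrete curvatures and main results}
An \emph{$\epsilon$-discretization} is a finite set $X=(x_i)\subset M$ together with a Borel partition of $M$ into cells $W_i\subset\overline B_\epsilon(x_i)$ of volumes $m_i>0$. Set
$$L:=\log(1/\min_im_i).$$
The basic example is a maximal $\epsilon$-separated set with its Voronoi cells, for which $L$ is of order $\log(1/\epsilon)$. Given $r>0$, define
$$\Delta_X\psi_i:=\sum_jq_{ij}(\psi_j-\psi_i),\qquad q_{ij}:=\frac{2(n+2)}{\omega_nr^{n+2}}\,m_j\,e^{(V(x_i)-V(x_j))/2}\,\1_{\{d(x_i,x_j)<r\}},$$
where $\omega_n$ is the volume of the Euclidean unit ball. This operator approximates $\Delta-\nabla V\cdot\nabla$ and is reversible for $\pi_i:=m_ie^{-V(x_i)}$.

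Let $\Lambda(s,t)$ be either the logarithmic mean $\int_0^1s^{1-\theta}t^\theta d\theta$ or the arithmetic mean $(s+t)/2$. For $\rho>0$ and $\psi$ on $X$, let
\begin{align*}
A(\rho,\psi)&:=\frac12\sum_{i,j}\pi_iq_{ij}\,\Lambda\,(\psi_j-\psi_i)^2,\\
B(\rho,\psi)&:=\frac12\sum_{i,j}\pi_iq_{ij}\Big[\tfrac12(\Lambda_1\Delta_X\rho_i+\Lambda_2\Delta_X\rho_j)(\psi_j-\psi_i)^2-\Lambda\,(\psi_j-\psi_i)(\Delta_X\psi_j-\Delta_X\psi_i)\Big].
\end{align*}
Here $\Lambda$ and its partial derivatives $\Lambda_1,\Lambda_2$ are evaluated at $(\rho_i,\rho_j)$. With the logarithmic mean, the \emph{entropic curvature} is
$$\kent(X):=\inf\{B(\rho,\psi)/A(\rho,\psi):\rho>0,\ \psi\text{ nonconstant}\}.$$
By \cite[Theorem 4.5]{EM}, it is the largest $\kappa$ for which the entropy is $\kappa$-convex along the geodesics of the discrete transport metric. All our estimates assume that
\begin{equation}\label{scales}
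r<r_*,\qquad \epsilon\leq r^3,\qquad L\leq r^{-1/4}.
\end{equation}
The constants $r_*$ and $C$ depend only on $(M,g,V)$.

\begin{theorem}\label{thm1}
Every $\epsilon$-discretization satisfying \eqref{scales} obeys
$$|\kent(X)-K|\leq CL^2\Big(r^{1/12}+\frac{\epsilon}{r^3}\Big).$$
\end{theorem}

Thus $\Ric_V\geq k$ holds if and only if the approximating chains have entropic curvature at least $k-o(1)$. When $K>0$, it follows from \cite[Section 7]{EM} that the relative entropy of the random walk decays at rate at least $2K-o(1)$, from every initial law.

With the arithmetic mean, $A=\sum_i\pi_i\rho_i\,\Gamma\psi_i$ and $B=\sum_i\pi_i\rho_i\,\Gamma_2\psi_i$, where
$$\Gamma(\psi,\varphi)_i:=\frac12\sum_jq_{ij}(\psi_j-\psi_i)(\varphi_j-\varphi_i),\qquad\Gamma\psi:=\Gamma(\psi,\psi),\qquad \Gamma_2\psi:=\frac12\Delta_X\Gamma\psi-\Gamma(\psi,\Delta_X\psi).$$
In this case we allow $\rho\geq0$. Taking for $\rho$ the indicator of a vertex leads to the \emph{Bakry--\'Emery curvature}
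$$\kbe(x_i):=\inf\{\Gamma_2\psi_i/\Gamma\psi_i:\Gamma\psi_i>0\}.$$

\begin{theorem}\label{thm2}
Every $\epsilon$-discretization satisfying \eqref{scales} obeys
$$\max_i|\kbe(x_i)-K(x_i)|\leq CL\Big(r+\frac{\epsilon}{r^3}\Big).$$
The scale $r^3$ cannot be enlarged: on a flat torus there are discretizations with $r\to0$, $\epsilon=r^3$ and $L=O(\log(1/r))$ for which $\min_i\kbe(x_i)$ stays below a negative constant.
\end{theorem}

For uniform random samples no weights are needed. The Ricci curvature is then determined by the adjacency relation, up to normalization.

\begin{theorem}\label{thm3}
Let $V=0$, let $x_1,x_2,\dots$ be independent uniform points of $M$, and let $r=N^{-\vartheta}$ with $0<\vartheta<1/(3n)$. Let $G_N$ be the graph on $x_1,\dots,x_N$ joining points at distance less than $r$, with its combinatorial Laplacian. Put $c_N:=2(n+2)\Vol(M)/(\omega_nNr^{n+2})$. Then almost surely
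$$c_N\,\kent(G_N)\to K,\qquad \max_{i\leq N}|c_N\,\kbe(x_i)-K(x_i)|\to0.$$
\end{theorem}

\begin{remark}
We do not claim that the exponent $1/12$ or the range of $\vartheta$ is optimal. Manifolds with boundary and curvature conditions with a finite dimension parameter are not treated.
\end{remark}

\subsection{Relationship with existing literature}
Entropic curvature was introduced by Erbar and Maas~\cite{EM} and Mielke~\cite{Mielke}, on the model of the theory of Lott and Villani~\cite{LV} and Sturm~\cite{Sturm}. It implies a range of functional inequalities~\cite{EM,EF}. Lower bounds for it are usually obtained from moves that commute exactly, following the Bochner method of Caputo, Dai Pra and Posta~\cite{CDP}; see~\cite{EM,FM}. The closest result to Theorem~\ref{thm1} that we know is due to Mielke~\cite{Mielke}. It concerns one-dimensional Fokker--Planck equations with convex potential on a uniform grid, and it extends to products by tensorization.

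Convergence of the discrete transport metrics is known for lattices~\cite{GM}, for point clouds on the torus~\cite{GT} and for isotropic meshes~\cite{GKM}. Such results pass curvature bounds from the graphs to the limit, but do not produce bounds on the graphs. We know of no earlier lower bound on $\kent$, uniform in the mesh, for a general curved manifold or for irregular point sets.

The condition of Bakry and \'Emery~\cite{BE} has been studied extensively on graphs~\cite{Schm,LY,CLP}. To our knowledge its consistency on proximity graphs was also open. Consistency is known for Ollivier's curvature~\cite{Ollivier}, by work of van der Hoorn, Lippner, Trugenberger and Krioukov~\cite{HLTK} and of Garc\'ia Trillos and Weber~\cite{GW}. That notion is defined by a first-order contraction property, and those results do not give the inequalities considered here.

One idea comes from \cite{AB}, which builds on \cite{BIK}. We compare sums over the net with integrals of functions that are constant on cells. Two other steps have analogues in \cite{AB}. We measure the departure from the flat model by a second moment, and on a layer of small volume we replace pointwise values by averaged ones, which are controlled by rerouting through many short paths. In \cite{AB} the departure is caused by the boundary and is corrected, and the thin layer consists of boundary vertices. Here the departure is the curvature, and the thin layer consists of edges of nearly maximal length.

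The sum over parallelograms in Lemma~\ref{decomp} is the Bochner identity of \cite{CDP,EM}. Comparing the two means at a logarithmic cost is an idea also found in work of Salez and Youssef~\cite{SY}. Lemma~\ref{additive} is an $L^2$ form of the stability of Cauchy's equation, which goes back to Hyers~\cite{Hyers}.

\subsection{Sketch of the proof and plan of the paper}
The form $B$ is an integral over pairs of edges with a common vertex. In Section~2 we complete each such pair to a geodesic parallelogram. The measure on pairs is then almost invariant under the symmetries of the parallelogram. Its invariant part contributes a sum of nonnegative terms, and the leading non-invariant part is $\frac14\Ric_V$. Section~3 collects geometric and analytic preliminaries. In Section~4 we dispose of the pairs whose parallelogram may leave the graph.

Section~5 proves the lower bounds. The main difficulty is that $\rho$ is arbitrary and may vary sharply from one vertex to the next. We show that if the nonnegative terms are small, then $\psi$ and $\log\rho$ are nearly affine at scale $r$. An antisymmetry argument then shows that the slope of $\log\rho$ is small, after which the curvature term can be evaluated. Section~6 proves the upper bounds, and Section~7 treats random graphs and the scale condition.

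\section{Construction of the lifted forms}

\subsection{Cells, edges and forms}
We write $a\lesssim b$ for $a\leq Cb$, and we decrease $r_*$ whenever needed. Set
$$\tau:=\frac{r^2}{2(n+2)},\qquad \sigma:=r^3+\frac\epsilon r\leq2r^2.$$
Since $m_i\lesssim\epsilon^n$, we have $L\geq\log(1/r)$.

Functions on $X$ are regarded as functions on $M$ that are constant on cells. We denote their values by $\rho_x$, $\psi_x$, and by $V_x$ for the restriction of $V$ to $X$. For $x\in W_i$ and $y\in W_j$, write $x\sim y$ if $d(x_i,x_j)<r$, and call $e=(x,y)$ an \emph{edge}. With $r_0:=r-2\epsilon$,
$$d(x,y)<r_0\ \Longrightarrow\ x\sim y\ \Longrightarrow\ d(x,y)<r+2\epsilon.$$
Define
$$dm:=e^{-V_x}dx,\qquad P(x,dy):=\1_{\{x\sim y\}}\,e^{(V_x-V_y)/2}\frac{dy}{\omega_nr^n},$$
$$dJ:=dm(x)P(x,dy),\qquad dT:=dm(x)P(x,dy)P(x,dz).$$
The measure $J$ is symmetric. The first-order variation of $V$ integrates to zero over a ball, so $P(x,M)=1+O(r^2)$.

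For $e=(x,y)$ put $u_e=u_{xy}:=\psi_y-\psi_x$ and $\Lambda_e=\Lambda_{xy}:=\Lambda(\rho_x,\rho_y)$. Unless stated otherwise, $\Lambda_1$ and $\Lambda_2$ are evaluated at $(\rho_x,\rho_y)$. Let
$$F(x,y,z):=\Lambda_1(\rho_z-\rho_x)u_{xy}^2+2\Lambda_{xy}u_{xy}u_{xz},\qquad \cA:=\int\Lambda_eu_e^2\,dJ,\qquad\cB:=\int F\,dT.$$
Exchanging $i$ and $j$ in half of the terms of $B$ gives $\cB=2\tau^2B$. Also $\cA=2\tau A$, so
\begin{equation}\label{quot}
\frac BA=\frac{\cB}{\tau\cA}.
\end{equation}
Both means are symmetric, nondecreasing, concave and homogeneous of degree one. Hence, for any finite measure $\nu$,
\begin{equation}\label{concave}
\Lambda_e=\Lambda_1\rho_x+\Lambda_2\rho_y,\qquad\Lambda(s,t)\leq\Lambda_1s+\Lambda_2t,\qquad\int\Lambda(f,h)\,d\nu\leq\Lambda\Big(\int f\,d\nu,\int h\,d\nu\Big).
\end{equation}

\subsection{Parallelograms and the curvature term}
Given $o\in M$ and $a,b\in T_oM$ of length less than $2r$, consider the \emph{parallelogram}
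$$x=\exp_oa,\qquad y=\exp_ob,\qquad z=\exp_o(-b),\qquad w=\exp_o(-a).$$
The side $e=(x,y)$ is opposite to $e'=(z,w)$, and $(x,z)$ is opposite to $(y,w)$. A triple with $x\sim y$ and $x\sim z$ determines its parallelogram, since $o$ is the midpoint of $y$ and $z$. The \emph{symmetries} are generated by $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a,-b)$. Among them are the reversal of $e$, which swaps $x\leftrightarrow y$ and $z\leftrightarrow w$, and the exchange of $e$ with $e'$, which swaps $x\leftrightarrow z$ and $y\leftrightarrow w$. Set
$$v:=\exp_x^{-1}y,\qquad v':=\exp_x^{-1}z,\qquad\sR:=\Ric_V(a,a)-\Ric_V(b,b),\qquad\Box\psi:=\psi_w-\psi_y-\psi_z+\psi_x.$$
The function $\sR$ changes sign under both the reversal and the exchange. Since $\sR=\Ric_V(b-a,-b-a)$,
\begin{equation}\label{Rvv}
\sR=\Ric_V(v,v')+O(r^3).
\end{equation}
Let $\cP$ be the set of parallelograms whose four sides are shorter than $r_0$. Let $T'$ be the restriction of $T$ to the triples whose parallelogram is not in $\cP$.

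\begin{lemma}\label{para}
The squared lengths of opposite sides differ by $O(r^5)$. Moreover, there is a measure $S$ on $\cP$, invariant under all the symmetries, such that
\begin{equation}\label{TS}
T=\Big(1+\frac{\sR}4+O(r^3)\Big)S+T'.
\end{equation}
\end{lemma}
\begin{proof}
The smooth function $d(\exp_oa,\exp_ob)^2$ equals $|a-b|^2(1+O(|a|^2+|b|^2))$. Its Taylor expansion therefore has no odd terms of degree less than five. Passing to the opposite side changes the signs of $a$ and $b$, which proves the first claim.

On $\cP$ we have $dT=(\omega_nr^n)^{-2}e^{-(V_y+V_z)/2}dx\,dy\,dz$. In normal coordinates,
$$dx=\big(1-\tfrac16\Ric(a,a)+O(r^3)\big)da.$$
Apply the same expansion to $\exp_y^{-1}z$, and move this vector to $o$ by the geodesic flow, which preserves the Liouville measure. This gives
$$dy\,dz=2^n\big(1-\tfrac23\Ric(b,b)+O(r^3)\big)do\,db.$$
Finally, $(V_y+V_z)/2=V(o)+\frac12\nabla^2V(b,b)+O(r^3)$, because $\epsilon\leq r^3$. Thus the density of $T$ in the variables $(o,a,b)$ is $2^n(\omega_nr^n)^{-2}e^{-V(o)}(1+h+O(r^3))$, where
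$$h(a,b):=-\tfrac16\Ric(a,a)-\tfrac23\Ric(b,b)-\tfrac12\nabla^2V(b,b).$$
We have $h(a,b)-h(b,a)=\sR/2$. Define $S$ by replacing $h+O(r^3)$ with $\frac12(h(a,b)+h(b,a))$.
\end{proof}

By \eqref{concave}, the \emph{concavity defect}
$$\Def(e,e'):=\Lambda_1(\rho_x,\rho_y)\rho_z+\Lambda_2(\rho_x,\rho_y)\rho_w-\Lambda_{e'}$$
is nonnegative. It vanishes for the arithmetic mean. Set
$$Q:=\int\big[\Def(e,e')u_e^2+\Lambda_e(\Box\psi)^2\big]dS,\qquad\cE:=\frac14\int F\,\sR\,dS.$$

\begin{lemma}\label{decomp}
We have
\begin{equation}\label{Bdec}
\cB=\frac Q2+\cE+\int F\,dT'+O\Big(r^3\int|F|\,dS\Big).
\end{equation}
\end{lemma}
\begin{proof}
The reversal, \eqref{concave} and the exchange give, in turn,
\begin{equation}\label{first}
2\int\Lambda_1(\rho_z-\rho_x)u_e^2\,dS=\int\big[\Def(e,e')+\Lambda_{e'}-\Lambda_e\big]u_e^2\,dS=\int\big[\Def(e,e')u_e^2+\Lambda_e(u_{e'}^2-u_e^2)\big]dS.
\end{equation}
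Since $u_{xz}-u_{yw}=u_e-u_{e'}=-\Box\psi$, the reversal also gives
$$4\int\Lambda_eu_eu_{xz}\,dS=2\int\Lambda_eu_e(u_e-u_{e'})\,dS.$$
Adding the two identities yields $2\int F\,dS=Q$. Now use \eqref{TS}.
\end{proof}

Fix a large constant $C_1$, and for $k=1,2$ put
$$r_k:=r_0-kC_1r^4,\qquad\Sigma_k:=\{(x,y):x\sim y,\ d(x,y)\geq r_k\}.$$
By Lemma~\ref{para}, the measure $T'$ is carried by triples for which $(x,y)$ or $(x,z)$ lies in $\Sigma_1$. In $\cP$, the side opposite to an edge of $\Sigma_1$ lies in $\Sigma_2$. These layers are thin: for every $x$,
\begin{equation}\label{thin}
P(x,\{y:(x,y)\in\Sigma_2\})\lesssim\sigma.
\end{equation}
For the arithmetic mean, \eqref{Bdec} is complemented by the identity
\begin{equation}\label{Earith}
4\cE=\int\rho_x\big[u_{xy}(u_{xz}+u_{yw})-\tfrac12(u_{xy}^2+u_{zw}^2)\big]\sR\,dS.
\end{equation}
To see this, apply the exchange to the term of $F$ containing $\rho_z$ and the reversal to the term containing $\rho_y$.

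\section{Preliminary results}

\subsection{Comparative geometry}
Fix an edge $(x,y)$. For $z\sim x$, let $s(z):=(2r_0-d(z,y))/r$. Let $U(z)$ be the set of points at distance less than $r_0$ from both $z$ and $y$, and less than $r/8$ from their midpoint.

\begin{lemma}\label{lens}
If $s(z)>0$, then $\Vol U(z)\gtrsim r^ns(z)^{(n+1)/2}$. For $s\geq0$,
$$\Vol\{z\sim x:s(z)\leq s\}\lesssim r^n(s+\sigma)^{(n+1)/2}.$$
\end{lemma}
\begin{proof}
If $d(z,y)\leq r$, then $U(z)$ is a full ball of radius $r/8$. Otherwise take normal coordinates $\xi$ at the midpoint, with first axis along the geodesic from $z$ to $y$. On $\{|\xi|<r/8\}$ the distances to $z$ and $y$ have Hessians of size $O(1/r)$. Both are therefore at most $d(z,y)/2+|\xi_1|+C|\xi|^2/r$. Hence $U(z)$ contains $\{|\xi_1|<cs(z)r,\ |\xi|^2<cs(z)r^2\}$ for a small constant $c>0$, which proves the first bound.

For the second we may assume $s\leq1/4$. If $s(z)\leq s$, then $|v|+|v'|\geq2r_0-sr$, so $|v|,|v'|\geq r/2$. Let $\phi$ be the angle between $v'$ and $-v$. Toponogov's hinge comparison \cite[Chapter IX]{Chavel} and the hyperbolic law of cosines give $d(y,z)\leq|v|+|v'|-cr\phi^2$. Since $|v|,|v'|\leq r+2\epsilon$, we obtain $\big||v'|-r\big|\lesssim(s+\sigma)r$ and $\phi^2\lesssim s+\sigma$. Integrate in polar coordinates.
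\end{proof}

\subsection{Bounds on the means}
For an edge $e=(x,y)$ and a symmetric set of edges $\Sigma$, put
$$G_e:=\Lambda_e+\Lambda_1P\rho(x)+\Lambda_2P\rho(y),\qquad\cG(\Sigma):=\int_\Sigma G_eu_e^2\,dJ,\qquad\cA(\Sigma):=\int_\Sigma\Lambda_eu_e^2\,dJ.$$
Let $\cG$ be the value of $\cG(\Sigma)$ on the set of all edges. By symmetry of $J$,
\begin{equation}\label{Gsplit}
\cG(\Sigma)=\cA(\Sigma)+2\int_{\{e\in\Sigma\}}\Lambda_1\rho_zu_e^2\,dT.
\end{equation}
For the logarithmic mean, write $t_y:=\log(\rho_y/\rho_x)$ and call $(x,y)$ \emph{steep} if $|t_y|>12L$.

\begin{lemma}\label{weights}
For both means and every edge $e=(x,y)$,
\begin{equation}\label{W1}
\rho_x+\Lambda(\rho_x,P\rho(x))\lesssim LG_e.
\end{equation}
For the logarithmic mean,
\begin{equation}\label{W2}
\rho_x\lesssim L\Lambda_e\quad\text{if }t_y\geq-12L,\qquad\qquad\rho_x\leq r^4G_e\quad\text{if $e$ is steep}.
\end{equation}
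\end{lemma}
\begin{proof}
Let $\beta:=\rho_x+P\rho(x)$. For the arithmetic mean, $G_e\geq\beta/2$, which gives \eqref{W1}. Consider the logarithmic mean. The cell of $x$ has $P(y,\cdot)$-measure at least $e^{-L}$, so $P\rho(y)\geq e^{-L}\rho_x$. By \eqref{concave} and Chebyshev's inequality for two nonincreasing functions of $\theta$,
$$G_e\geq\Lambda(\beta,e^{-L}\rho_x)=\int_0^1\beta^{1-\theta}\rho_x^\theta\,e^{-L\theta}d\theta\geq\frac{\Lambda(\beta,\rho_x)}{1+L}.$$
This proves \eqref{W1}. The first part of \eqref{W2} follows from $\Lambda(1,e^{-t})\geq1/(1+t)$ for $t\geq0$. For the second part we bound $\max(\rho_x,\rho_y)$, so we may assume $\rho_x\geq\rho_y$. Then $\Lambda_2=\int_0^1\theta e^{(1-\theta)|t_y|}d\theta\geq e^{6L}/8$, and $G_e\geq\Lambda_2P\rho(y)\geq e^{5L}\rho_x/8\geq r^{-4}\rho_x$.
\end{proof}

Integrate in $y$ using \eqref{concave}, and apply \eqref{W1} to the edge $(x,z)$. For every symmetric $\Sigma$ this gives
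\begin{equation}\label{swap}
\int_{\{(x,z)\in\Sigma\}}(\rho_x+\Lambda_{xy})\,u_{xz}^2\,dT\lesssim L\,\cG(\Sigma).
\end{equation}
Together with \eqref{Gsplit}, it follows that
\begin{equation}\label{crude}
\int|F|\,dT\lesssim L\cG,\qquad|\cE|\lesssim r^2L\cG.
\end{equation}

\subsection{Almost additive functions}
Fix $x$, and let $D_x\subset T_xM$ be the ball of radius $r_1$. Brackets $\av{\cdot}$ denote the Lebesgue average over $v\in D_x$, or over $(v,v')\in D_x^2$. Every such pair defines a parallelogram in $\cP$. Put $v'':=\exp_x^{-1}w$.

\begin{lemma}\label{additive}
Let $f\in L^2(D_x)$, and let $p\cdot v$ be its orthogonal projection onto the linear functions. Then
$$\av{(f-p\cdot v)^2}\lesssim\big\langle\1_{\{v''\in D_x\}}\big(f(v'')-f(v)-f(v')\big)^2\big\rangle+r^2\av{f^2}.$$
\end{lemma}
\begin{proof}
Rescale $D_x$ to the unit ball $D$, and suppose first that $v''=v+v'$. Expand the square in the first term on the right. The resulting quadratic form is the sum of a multiplication operator, by $3|D\cap(D+v)|/|D|\geq c>0$, and an integral operator with bounded kernel. The latter is compact, so the form has a spectral gap above its kernel.

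A function in the kernel satisfies $f(v+v')=f(v)+f(v')$ almost everywhere on the open set $\{v,v',v+v'\in D\}$. Applying $\partial_v-\partial_{v'}$ in the sense of distributions gives $\nabla f(v)=\nabla f(v')$ there. Hence $\nabla f$ is locally constant, and $f$ is linear. This proves the flat case.

In general the rescaled metric is $O(r^2)$-close to the Euclidean one in each $C^k$ norm. So $v''=v+v'+O(r^2)$ in $C^1$. The joint density of any two of $v,v',v''$ is bounded. It differs from the flat one by $O(r^2)$, except on a set whose sections in either variable have measure $O(r^2)$. By Schur's test, the quadratic form changes by $O(r^2)\av{f^2}$.
\end{proof}

\section{Edges of nearly maximal length: from the graph to parallelograms}

The measure $T'$ has small mass, but $\rho$ and $\psi$ may concentrate on its support. Its contribution is therefore not small in general. We show that it is almost nonnegative.

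\subsection{An averaged trace on the thin layer}
For an edge $e=(x,y)$, let $B_e$ be the ball of radius $r/4$ about its midpoint. All points of $B_e$ are adjacent to both $x$ and $y$. Let $c_e$ be the average of $\psi$ over $B_e$, and set
$$O_e:=\int|\psi_z-c_e|\,P(x,dz)+\int|\psi_w-c_e|\,P(y,dw),\qquad\|u\|_x^2:=\int u_{xz}^2\,P(x,dz).$$
Note that $|\psi_x-c_e|\lesssim\|u\|_x$, and similarly at $y$.

\begin{lemma}\label{trace}
We have $\displaystyle\int_{\Sigma_2}\Lambda_eO_e^2\,dJ\lesssim\sigma L\cG$.
\end{lemma}
\begin{proof}
Let
$$I_e:=r^{-2n}\iint_{\{x\sim z\sim w\sim y\}}u_{zw}^2\,dz\,dw.$$
We claim that
\begin{equation}\label{Oe}
O_e^2\lesssim LI_e+\sigma(\|u\|_x^2+\|u\|_y^2).
\end{equation}
By symmetry it suffices to treat the first integral in $O_e$. By Lemma~\ref{lens}, the set $\{s(z)\leq\sigma\}$ has $P(x,\cdot)$-measure $O(\sigma)$. Its contribution to the integral is $O(\sigma^{1/2}\|u\|_x)$, by Cauchy--Schwarz.

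Suppose $s(z)>\sigma$ and $w\in U(z)$. The midpoints of $(z,y)$ and $(x,y)$ are at distance at most $(1/2+O(r^2))r$. So $w$ lies within $2r/3$ of the centre of $B_e$, and it is adjacent to every $z'\in B_e$. Rerouting through $w$ gives
$$|\psi_z-c_e|\leq f(z,w):=|u_{zw}|+\frac1{\Vol B_e}\int_{B_e}|u_{z'w}|\,dz'.$$
Average over $w\in U(z)$, integrate in $z$ and apply Cauchy--Schwarz:
$$\Big(r^{-n}\int_{\{s(z)>\sigma\}}|\psi_z-c_e|\,dz\Big)^2\leq\int_{\{s(z)>\sigma\}}\frac{dz}{\Vol U(z)}\cdot r^{-2n}\int_{\{s(z)>\sigma\}}\int_{U(z)}f^2\,dw\,dz.$$
The second factor is $O(I_e)$. By Lemma~\ref{lens}, each dyadic range of $s(z)$ contributes $O(1)$ to the first factor. That factor is thus $O(\log(1/\sigma))=O(L)$, and \eqref{Oe} follows.

For a fixed edge $(z,w)$, \eqref{concave} and \eqref{thin} give
$$r^{-2n}\iint_{\{x\sim z,\ y\sim w,\ (x,y)\in\Sigma_2\}}\Lambda_{xy}\,dx\,dy\lesssim\sigma\Lambda(P\rho(z),P\rho(w))\leq\sigma G_{(z,w)}.$$
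Hence $\int_{\Sigma_2}\Lambda_eI_e\,dJ\lesssim\sigma\cG$. The remaining terms of \eqref{Oe} are handled by \eqref{swap}.
\end{proof}

\subsection{The key lemma}
For a set of edges $\Sigma$, define
$$Z(\Sigma):=\int_{\{e\in\Sigma\}}(\Lambda_1\rho_z+\Lambda_e)u_e^2\,dT'.$$
Let $Z$ be its value on all edges, and put $\cQ:=Q+Z\geq0$.

Disintegrate $S=J(de)S_e$ and $T'=J(de)T'_e$, and write $\bar e=(y,x)$. The $z$- and $w$-marginals of $S_e$ are bounded by $2P(x,\cdot)$ and $2P(y,\cdot)$. The total masses satisfy $|S_e|=|S_{\bar e}|$ by the reversal. By \eqref{TS},
\begin{equation}\label{masses}
|S_e|+|T'_e|=1+O(r^2),\qquad\text{hence}\qquad|T'_e|-|T'_{\bar e}|=O(r^2).
\end{equation}

\begin{lemma}\label{Gbound}
We have $\cG\lesssim\cA+\cQ$ and $\cG(\Sigma_1)\lesssim\cQ+\sigma L\cG$.
\end{lemma}
\begin{proof}
On $\cP$,
$$\Lambda_1\rho_zu_e^2\leq\Def(e,e')u_e^2+2\Lambda_{e'}(\Box\psi)^2+2\Lambda_{e'}u_{e'}^2.$$
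Insert this in \eqref{Gsplit} and use the exchange. We obtain $\cG\lesssim\cA+\cQ$ and $\cG(\Sigma_1)\lesssim\cA(\Sigma_2)+\cQ$.

It remains to bound $\cA(\Sigma_2)$. Edges with $|T'_e|\geq1/3$ contribute at most $3Z$. The other edges have $|S_e|\geq1/3$. Integrating $u_e=(\psi_w-c_e)-(\psi_z-c_e)-\Box\psi$ against $S_e$ then gives
$$u_e^2\lesssim O_e^2+\int(\Box\psi)^2dS_e.$$
Lemma~\ref{trace} completes the proof.
\end{proof}

\begin{lemma}\label{key}
For both means, $\cB\geq\frac14\cQ+\cE-C\sigma L\cG$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. Suppose first that $e\notin\Sigma_1$. Then $T'_e$ is carried by the points $z$ with $(x,z)\in\Sigma_1$, and $|T'_e|\lesssim\sigma$. We have
$$F\geq(\Lambda_1\rho_z+\Lambda_e)u_e^2-2\Lambda_eu_e^2-2\Lambda_e|u_e||u_{xz}|.$$
Cauchy--Schwarz and \eqref{swap} yield
\begin{equation}\label{k1}
\int_{\{e\notin\Sigma_1\}}F\,dT'\geq Z(\Sigma_1^c)-\delta\,\cG(\Sigma_1)-C_\delta\sigma L\cA.
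\end{equation}

For $e\in\Sigma_1$ we add the contributions of $e$ and $\bar e$. Put $\nu:=|T'_e|$ and $\bar\nu:=|T'_{\bar e}|$. Writing both integrands relative to $c_e$ gives
$$\int u_{xz}\,T'_e(dz)-\int u_{yw}\,T'_{\bar e}(dw)=\nu u_e+(\nu-\bar\nu)(c_e-\psi_y)+O(O_e).$$
By \eqref{masses}, we also have $\Lambda_1\rho_x\nu+\Lambda_2\rho_y\bar\nu=(\nu+O(r^2))\Lambda_e$. Therefore
\begin{multline*}
\int F(x,y,z)\,T'_e(dz)+\int F(y,x,w)\,T'_{\bar e}(dw)\\
\geq\Big(\Lambda_1\int\rho\,dT'_e+\Lambda_2\int\rho\,dT'_{\bar e}+\nu\Lambda_e\Big)u_e^2-Cr^2\Lambda_eu_e^2-C\Lambda_e|u_e|\big(O_e+r^2\|u\|_y\big).
\end{multline*}
Integrate over $\Sigma_1$ and apply Young's inequality, Lemma~\ref{trace} and \eqref{swap}. For $r$ small in terms of $\delta$, we get
\begin{equation}\label{k2}
\int_{\{e\in\Sigma_1\}}F\,dT'\geq\tfrac12Z(\Sigma_1)-\delta\,\cG(\Sigma_1)-C_\delta\sigma L\cG.
\end{equation}
By Lemma~\ref{Gbound}, we can fix $\delta$ so that $2\delta\,\cG(\Sigma_1)\leq\cQ/4+C\sigma L\cG$. Insert \eqref{k1}, \eqref{k2} and \eqref{crude} in \eqref{Bdec}.
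\end{proof}

\section{Lower bounds on the discrete curvatures in terms of $\Ric_V$}

\subsection{Reduction to small defect}
Fix $\rho$ and $\psi$ with $\cA>0$. Suppose that $\cQ\geq C_2r^2L\cG$ for a large constant $C_2$. Then Lemma~\ref{key} and \eqref{crude} give $\cB\geq\tau\max_M|K(x)|\,\cA$, and there is nothing to prove. We may thus assume the opposite inequality. Since $r^2L$ is small, Lemma~\ref{Gbound} gives
\begin{equation}\label{small}
\cG\lesssim\cA,\qquad\cQ+\cG(\Sigma_1)\lesssim r^2L\cA,
\end{equation}
and Lemma~\ref{key} gives
\begin{equation}\label{BE}
\cB\geq\cE-C\sigma L\cA.
\end{equation}

Fix $x$. View $u_{xy}$ as a function $u(v)$ on $D_x$, with linear projection $p_x\cdot v$. Let $Q_\Box$ be the sum of $\Def(e,e')u_e^2+\Lambda_e(\Box\psi)^2$ over the four sides $e$ of a parallelogram, where $e'$ is the side opposite to $e$. Define the local energy and the local defect by
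$$E(x):=\rho_x\av{u^2},\qquad\mathcal D(x):=\av{Q_\Box}+r^4\av{G_{(x,y)}u^2}.$$

Away from $\Sigma_1$, both $S$ and $T$ equal $1+O(r)$ times the product of $dm(x)$ and normalized Lebesgue measure on $D_x^2$. Hence \eqref{W1} and \eqref{small} give
\begin{equation}\label{ED}
\int E\,dm\lesssim L\cA,\qquad\int\mathcal D\,dm\lesssim r^2L\cA.
\end{equation}
Moreover, if $|\Phi(x,y,z)|\lesssim\rho_x(u_{xy}^2+u_{xz}^2)$, then
\begin{equation}\label{conv}
\int\Phi\,dS\quad\text{and}\quad\int\Phi\,dT\quad\text{both equal}\quad\int\av{\Phi}\,dm+O(rL\cA).
\end{equation}
Indeed, the triples with an edge in $\Sigma_1$ contribute $O(L\cG(\Sigma_1)+\sigma L\cA)$, by \eqref{W1} and \eqref{thin}. This is $O(r^2L^2\cA)$.

\subsection{The function $\psi$ is nearly linear}

\begin{lemma}\label{linear}
For both means, $\rho_x\av{(u-p_x\cdot v)^2}\lesssim L\mathcal D(x)+r^2E(x)$.
\end{lemma}
\begin{proof}
When $v''\in D_x$, we have $\Box\psi=u(v'')-u(v)-u(v')$. By Lemma~\ref{additive}, it suffices to show
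$$\rho_x\av{\1_{\{v''\in D_x\}}(\Box\psi)^2}\lesssim L\mathcal D(x).$$
For the arithmetic mean this follows from $\rho_x\leq2\Lambda_{xy}$. For the logarithmic mean there are three cases.

If $t_y\geq-12L$ or $t_z\geq-12L$, then $\rho_x(\Box\psi)^2\lesssim LQ_\Box$ by \eqref{W2}.

If $t_y,t_z,t_w<-12L$, then the three edges from $x$ are steep. By \eqref{W2}, $\rho_x(\Box\psi)^2$ is at most $3r^4$ times the sum of $G_eu_e^2$ over these edges. The law of $v''$ has bounded density, so the average is $O(\mathcal D(x))$.

In the remaining case $t_y,t_z<-12L\leq t_w$. Then $\rho_w>\rho_y$, so $\Lambda_1(\rho_y,\rho_w)\geq1/2$. Also $\Lambda_{xz}\leq\rho_x/|t_z|\leq\rho_x/4$. Thus $\Def((y,w),(x,z))\geq\rho_x/4$, and $\rho_xu_{yw}^2\leq4Q_\Box$. Since $\Box\psi=u_{yw}-u_{xz}$ and $(x,z)$ is steep, \eqref{W2} finishes the proof.
\end{proof}

By \eqref{ED}, it follows that
\begin{equation}\label{linint}
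\int\rho_x\av{(u-p_x\cdot v)^2}\,dm\lesssim r^2L^2\cA.
\end{equation}
We can now evaluate the main term
$$\cE_0:=\frac12\int\rho_x\,u_{xy}u_{xz}\,\sR\,dS.$$
Put $\tau_1:=r_1^2/(2(n+2))=\tau(1+O(r^2))$. Then $\av{uv}=2\tau_1p_x$ and $\av{(p_x\cdot v)^2}=2\tau_1|p_x|^2$. Hence
$$\tfrac12\av{u(v)u(v')\Ric_V(v,v')}=2\tau_1^2\Ric_V(p_x,p_x)\geq\tau_1K(x)\av{(p_x\cdot v)^2}.$$
By \eqref{Rvv}, \eqref{conv} and \eqref{linint}, we conclude that
\begin{equation}\label{E0}
\cE_0\geq\tau\int K(x)E(x)\,dm-Cr^3L\cA.
\end{equation}

\subsection{Lower bound on $\kbe$}
Take the arithmetic mean and $\rho=\1_{W_i}$. In \eqref{Earith}, replace $u_{zw}$ by $u_{xy}$ and $u_{yw}$ by $u_{xz}$. Each difference equals $\Box\psi$, and $\rho_x\leq2\Lambda_{xy}$. The error is therefore $O(r^2(\sqrt{\cA Q}+Q))=O(r^3L\cA)$. The term $\int\rho_xu_{xy}^2\sR\,dS$ is also $O(r^3L\cA)$, by \eqref{conv} and because $\Ric_V(v,v')$ is odd in $v'$. Thus $\cE=\cE_0+O(r^3L\cA)$.

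Next, $\cA=\int\rho_xu_e^2\,dJ=\int E\,dm+O(rL\cA)$ by \eqref{conv}. On $W_i$ we have $K(x)=K(x_i)+O(\epsilon)$. Combining \eqref{quot}, \eqref{BE} and \eqref{E0} gives
\begin{equation}\label{lowBE}
\kbe(x_i)\geq K(x_i)-CL\Big(r+\frac\epsilon{r^3}\Big).
\end{equation}

\subsection{The density is nearly constant}
For the rest of this section, $\Lambda$ is the logarithmic mean. Write $|t|_1:=\min(1,|t|)$, and view $t_y$ as a function $t(v)$ on $D_x$. With $\xi:=\Box\log\rho$, differentiating the integral that defines $\Lambda$ gives
\begin{equation}\label{defformula}
\Def(e',e)=\int_0^1\rho_x^{1-\theta}\rho_y^\theta\,\big[(1-\theta)e^{\theta\xi}+\theta e^{-(1-\theta)\xi}-1\big]\,d\theta.
\end{equation}
The bracket and its first derivative in $\xi$ vanish at $\xi=0$. Its second derivative is at least $\theta(1-\theta)e^{-|\xi|}$. So the bracket is $\gtrsim\theta(1-\theta)|\xi|_1^2$. If $e$ is not steep, it follows that $\Def(e',e)\gtrsim L^{-2}\rho_x|\xi|_1^2$. Using $u_e^2\leq2u_{e'}^2+2(\Box\psi)^2$ and \eqref{W2}, we obtain
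\begin{equation}\label{boxl}
\rho_xu_e^2\,|\Box\log\rho|_1^2\lesssim L^2Q_\Box\qquad\text{if $e$ is not steep}.
\end{equation}

\begin{lemma}\label{affine}
There are vectors $\alpha_x\in T_xM$, depending measurably on $x$, such that
$$\int E(x)\,\av{|t-\alpha_x\cdot v|_1}\,dm\lesssim L^{7/3}r^{1/3}\cA.$$
\end{lemma}
\begin{proof}
Let $\tilde t:=t\,\1_{\{|t|\leq12L\}}$, and let $\alpha_x\cdot v$ be its linear projection. Fix $x$ with $E(x)>0$, and put $\eta:=L^2\mathcal D(x)/E(x)+r^2$. We claim that
\begin{equation}\label{pointaff}
\av{|t-\alpha_x\cdot v|_1}\lesssim L\eta^{1/6}.
\end{equation}
We may assume that $\eta$ is small. By Lemma~\ref{linear}, $\av{(u-p_x\cdot v)^2}\lesssim\eta\av{u^2}$. In particular $\av{(p_x\cdot v)^2}\geq\av{u^2}/2$.

Consider the set where $|u|\leq\eta^{1/3}\av{u^2}^{1/2}$. At each of its points, either $|p_x\cdot v|\leq2\eta^{1/3}\av{u^2}^{1/2}$ or $|u-p_x\cdot v|\geq\eta^{1/3}\av{u^2}^{1/2}$. Both conditions define sets of relative measure $O(\eta^{1/3})$. Consequently, for any function $0\leq\Xi(v,v')\leq1$,
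$$\av{u(v)^2\,\Xi}\lesssim\eta\av{u^2}\quad\Longrightarrow\quad\av{\Xi}\lesssim\eta^{1/3}.$$
By \eqref{W2}, this applies to $\Xi_1(v):=\1_{\{|t(v)|>12L\}}$. By \eqref{boxl}, it applies to $\Xi_2:=(1-\Xi_1(v))|\Box\log\rho|_1^2$. When $v''\in D_x$,
$$\big(\tilde t(v'')-\tilde t(v)-\tilde t(v')\big)^2\lesssim L^2\big(\Xi_2+\Xi_1(v)+\Xi_1(v')+\Xi_1(v'')\big).$$
Lemma~\ref{additive} now gives $\av{(\tilde t-\alpha_x\cdot v)^2}\lesssim L^2\eta^{1/3}+r^2L^2\lesssim L^2\eta^{1/3}$. Since $t=\tilde t$ outside a set of relative measure $O(\eta^{1/3})$, this proves \eqref{pointaff}.

By \eqref{ED}, $\int E\eta\,dm\lesssim r^2L^3\cA$. H\"older's inequality gives $\int E\eta^{1/6}dm\lesssim L^{4/3}r^{1/3}\cA$, and the lemma follows.
\end{proof}

A density of the form $e^{\alpha\cdot v}$ has no concavity defect, so no local argument can show that $\alpha_x$ is small. We use a global identity instead.

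\begin{lemma}\label{flat}
We have
$$H:=\int\rho_xu_{xy}^2\,\big(|t_y|_1+|t_z|_1\big)\,dT\lesssim L^{5/3}r^{1/6}\cA.$$
\end{lemma}
\begin{proof}
For $Y,Y'\geq0$, let $\varphi(Y,Y'):=YY'(Y'-Y)/(Y+Y')^2$, with $\varphi(0,0):=0$. This function is antisymmetric, so the exchange gives
$$\int\varphi(\rho_xu_e^2,\rho_zu_{e'}^2)\,dS=0.$$
We have $\varphi(Y,Ye^t)=Yf(t)$, where
$$f(t):=\frac{e^t-1}{4\cosh^2(t/2)},\qquad f(t)+f(-t)=\tanh^2(t/2).$$
Since $f$ is bounded and Lipschitz,
$$\big|\varphi(\rho_xu_e^2,\rho_zu_{e'}^2)-\rho_xu_e^2f(t_z)\big|\lesssim\rho_x\min\big(u_e^2,|u_e||\Box\psi|\big).$$
Use the first bound for steep $e$ and the second otherwise. By \eqref{W2} and \eqref{small}, the integral of the right side is $O(r^4\cG+L\sqrt{\cA Q})=O(rL^{3/2}\cA)$. By \eqref{conv},
$$\Big|\int E(x)\av{f(t)}\,dm\Big|\lesssim rL^{3/2}\cA.$$

On the other hand, the ball $D_x$ is symmetric, so
$$\av{f(\alpha_x\cdot v)}=\tfrac12\av{\tanh^2(\alpha_x\cdot v/2)}\gtrsim\min(1,r|\alpha_x|)^2.$$
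Lemma~\ref{affine} therefore gives $\int E\min(1,r|\alpha_x|)^2dm\lesssim L^{7/3}r^{1/3}\cA$. By Cauchy--Schwarz, \eqref{ED}, Lemma~\ref{affine} and $L\leq r^{-1/4}$,
$$\int E(x)\av{|t|_1}\,dm\lesssim L^{5/3}r^{1/6}\cA.$$
Finally, $(p_x\cdot v)^2\lesssim\av{u^2}$ on $D_x$, so
$$\rho_x\av{u^2|t|_1}\lesssim\rho_x\av{(u-p_x\cdot v)^2}+E(x)\av{|t|_1}.$$
The lemma follows from \eqref{conv} and \eqref{linint}.
\end{proof}

\subsection{Lower bound on $\kent$}
Since $|\Lambda_e-\rho_x|\leq(\rho_x+\rho_y)|t_y|_1$, symmetry of $J$ gives
\begin{equation}\label{meanrho}
\int|\Lambda_e-\rho_x|\,u_e^2\,dJ\lesssim H.
\end{equation}
Together with \eqref{conv}, this shows that
\begin{equation}\label{AE}
\cA=\int E\,dm+O(H+rL\cA).
\end{equation}

We compare $\cE$ with $\cE_0$, treating the two terms of $F$ in turn. For the first, write
$$|\rho_z-\rho_x|=(\rho_z-\rho_x)+2(\rho_x-\rho_z)_+,$$
and note that
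$$\Lambda_1(\rho_x-\rho_z)_+\leq\Lambda_e|t_z|_1\leq\rho_x|t_z|_1+|\Lambda_e-\rho_x|.$$
By \eqref{first} and \eqref{meanrho},
$$\int\Lambda_1|\rho_z-\rho_x|\,u_e^2\,dS\lesssim Q+\sqrt{\cA Q}+H.$$
For the second term, Cauchy--Schwarz, \eqref{meanrho} and \eqref{swap} give
$$\int|\Lambda_{xy}-\rho_x|\,|u_{xy}|\,|u_{xz}|\,dS\lesssim\sqrt{H\,L\cA}\lesssim L^{4/3}r^{1/12}\cA.$$
Since $|\sR|\lesssim r^2$, we conclude that $|\cE-\cE_0|\lesssim r^2L^2r^{1/12}\cA$. Combining this with \eqref{quot}, \eqref{BE}, \eqref{E0} and \eqref{AE} yields
\begin{equation}\label{lowent}
\kent(X)\geq K-CL^2\Big(r^{1/12}+\frac\epsilon{r^3}\Big).
\end{equation}

\section{Upper bounds on the discrete curvatures in terms of $\Ric_V$}

Fix $x_0\in M$. Choose a smooth $\psi$ with $\|\psi\|_{C^3}\lesssim1$ and $\nabla^2\psi(x_0)=0$, such that $\nabla\psi(x_0)$ is a unit eigenvector of $\Ric_V$ for $K(x_0)$. A linear function of normal coordinates, suitably cut off, will do. Restricting $\psi$ to $X$ and extending it to the cells changes it by $O(r^3)$. On every parallelogram,
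$$u_{xy},\,u_{zw}=d\psi_x(v)+O(r^2),\qquad u_{xz},\,u_{yw}=d\psi_x(v')+O(r^2),\qquad|\Box\psi|\lesssim r^2d(x,x_0)+r^3.$$

For the arithmetic mean, take $x_0=x_i$, $\rho=\1_{W_i}$ and $\zeta:=r$.

For the logarithmic mean, take $x_0$ with $K(x_0)=K$, and put $\zeta:=r^{1/4}$. Let $\rho$ be the restriction to $X$ of $\exp(-r^{-1/2}\chi)$, where $\chi$ is smooth and comparable to $d(\cdot,x_0)^2$. Then $\rho$ varies by a factor $1+O(r^{1/2})$ on each parallelogram, so
$$F=2\rho_x\,d\psi_x(v)\,d\psi_x(v')+O(r^{5/2}\rho_x).$$
Also $|\Box\log\rho|\lesssim r^{3/2}$, so $\Def(e,e')\lesssim r^3\rho_x$ by \eqref{defformula}.

In both cases the mean of $d(\cdot,x_0)$ under $\rho\,dm$ is $O(\zeta)$, and $|F|\lesssim r^2(\rho_x+\rho_y+\rho_z)$. Write $\mu:=\int\rho\,dm$. We use \eqref{Earith} in the first case, the expansion of $F$ in the second, and $\av{v\otimes v}=2\tau_1I$ in both. This gives
$$\cA=2\tau\mu\,(1+O(\zeta)),\qquad\cE=2\tau^2\mu\,(K(x_0)+O(\zeta)),\qquad Q\lesssim\zeta r^4\mu.$$
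By \eqref{thin}, the last two terms of \eqref{Bdec} are $O(\sigma r^2\mu)$. Therefore
$$\frac{\cB}{\tau\cA}\leq K(x_0)+C\Big(\zeta+\frac\sigma{r^2}\Big).$$
Together with \eqref{lowent} and \eqref{lowBE}, this proves Theorem~\ref{thm1} and the estimate in Theorem~\ref{thm2}.

\section{Random graphs and the scale condition}

\subsection{Proof of Theorem~\ref{thm3}}
We use the transport estimate of Garc\'ia Trillos, Gerlach, Hein and Slep\v cev \cite[Theorem 2]{GGHS}. With probability at least $1-CN^{-2}$, there is a Borel map from $M$ to $\{x_1,\dots,x_N\}$ whose fibres have volume $\Vol(M)/N$ and which moves points by at most
$$\epsilon:=C(\log N)^{3/4}N^{-1/n}.$$
The fibres form an $\epsilon$-discretization with $L=\log(N/\Vol(M))$. For it, $\Delta_X$ is $c_N$ times the combinatorial Laplacian of $G_N$. Both curvatures scale linearly with the generator. Since $3\vartheta<1/n$, condition \eqref{scales} holds for large $N$, and the errors in Theorems~\ref{thm1} and~\ref{thm2} tend to zero. The Borel--Cantelli lemma completes the proof.

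\subsection{Sharpness of the scale in Theorem~\ref{thm2}}
Let $M=\mathbb R^n/\mathbb Z^n$ with coordinates $(s_1,\dots,s_n)$, let $V=0$, and let $r=1/(2\pi k)$ for a large integer $k$. Let $\Psi$ be the inverse of the diffeomorphism
$$s\mapsto s+\tfrac12r^3\sin(s_1/r)\,e_1.$$
It carries Lebesgue measure to the measure with density $1+\frac12r^2\cos(s_1/r)$. Take as cells the cubes of a grid of side comparable to $r^5$, and as vertices the images of their centres under $\Psi$. This is an $r^3$-discretization with $L=O(\log(1/r))$.

Take $\psi=s_2$ locally. Sums over an $r$-ball are Riemann sums with relative error $O(r^4)$. Hence
$$\Delta_X\psi=O(r^3),\qquad\Gamma\psi=1+\tfrac12\beta r^2\cos(s_1/r)+O(r^4).$$
Here $\beta\in[1/2,1]$ is the average of $v_2^2\cos(v_1/r)/(2\tau)$ over the ball $\{|v|<r\}$. Let $\gamma>0$ be the average of $1-\cos(v_1/r)$ over the same ball. Both numbers are independent of $r$. At a vertex with $s_1=O(r^5)$ we obtain
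$$\Gamma_2\psi=\tfrac12\Delta_X\Gamma\psi-\Gamma(\psi,\Delta_X\psi)=-\frac{n+2}2\,\beta\gamma+O(r^2).$$
Since $\Gamma\psi\to1$, the curvature at this vertex stays below a negative constant, although $K(x)\equiv0$. This completes the proof of Theorem~\ref{thm2}.

\end{document}
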